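\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\fo}{\mathfrak{o}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}\newcommand{\XX}{\mathbb{X}}\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\U}{{\rm U}}\newcommand{\GL}{{\rm GL}}\newcommand{\As}{{\rm As}}
\newcommand{\av}{{\rm av}}\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tr}{{\rm Tr}}\newcommand{\Nr}{{\rm Nr}}
\newcommand{\la}{\lambda}\newcommand{\ep}{\varepsilon}
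\newcommand{\pair}[1]{\langle #1\rangle}

\title[Local newforms for $\U_{2n+1}$]{Local newforms for all irreducible representations of $p$-adic $\U_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be any quadratic extension of $p$-adic fields, possibly ramified, with $p=2$ allowed. We determine which irreducible representations of $\U_{2n+1}(F)$, generic or not, have a vector fixed by one of the newform subgroups. For each of them we give the dimension and a basis of the fixed space at every level. For every generic representation we show that the Whittaker functional is non-zero on the newform, and that the Rankin--Selberg integrals of the newform give the $L$-factors.
\end{abstract}
\maketitle

\section{Introduction}
A theory of local newforms provides a sequence of open compact subgroups whose fixed vectors first appear, with multiplicity one, at the level given by the conductor. For generic representations of $\GL_r$ such a theory is due to Casselman \cite{Cas73} and Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS}, and Reeder \cite{Ree} described the oldforms. Kondo--Yasuda \cite{KY} studied the non-generic representations of $\GL_r$ with vectors fixed by the same subgroups. In low rank, all irreducible representations have been treated: by Roberts--Schmidt \cite{RS} for ${\rm PGSp}_4$, and by Miyauchi \cite{Mi1,Mi2} for unramified $\U_3$ with $p$ odd. Here we do this for $\U_{2n+1}$.

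\subsection{Results of Atobe--Oi--Yasuda and Cheng}
Let $F$ be a finite extension of $\mathbb{Q}_p$, and let $E/F$ be a quadratic field extension with ramification index $\nu\in\{1,2\}$ and different $\fd$. Write $\fo$, $\fp$, $\varpi$ for the valuation ring of $E$, its maximal ideal and a uniformizer. Let $n\ge1$, and let $G=\U_{2n+1}(F)$ be the unitary group of the Hermitian space with basis $e_1,\dots,e_n,v_0,f_n,\dots,f_1$ whose Gram matrix is antidiagonal with entries $1$. The stabilizer of $v_0$ is $H=\U_{2n}(F)$.

A \emph{level} is an integer $m\ge0$ divisible by $\nu$. Put $\fc_m=\fp^m\fd$ and
\[
K_m=\bordermatrix{&n&1&n\cr
n&\fo&\fo&\fc_m^{-1}\cr
1&\fc_m&1+\fc_m&\fo\cr
n&\fc_m&\fc_m&\fo}\cap G,\qquad R_m=K_m\cap H .
\]
For $\nu=1$ these are the groups of \cite{Mi1,AOY,Ch22}. An irreducible representation $\pi$ of $G$ has a conjugate-orthogonal parameter $\phi_\pi$ of dimension $2n+1$ over $E$. We denote its Artin conductor by $a_\pi$.

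\begin{thm}[\cite{AOY,Ch22,CW}]\label{T:known}
Assume that $p$ is odd and $E/F$ is unramified.
\begin{itemize}
\item[(1)] Tempered non-generic representations have no $K_m$-fixed vectors.
\item[(2)] For generic $\pi$, the formulas \eqref{E:dim} and \eqref{E:RS} below hold.
\item[(3)] For tempered generic $\pi$, the Whittaker functional is non-zero on $\pi^{K_{a_\pi}}$, and the oldforms have bases obtained by level raising.
\end{itemize}
\end{thm}

Atobe--Oi--Yasuda \cite{AOY} proved (1) and found the newform of a tempered generic representation, using endoscopy; see also Dang \cite{Dang}. The rest is due to Cheng \cite{Ch22}, under an assumption on $\gamma$-factors that was removed by Cheng--Wang \cite{CW}. For non-tempered $\pi$ it was left open whether both sides of \eqref{E:RS} vanish, and the bases of oldforms were conjectural.

\subsection{Main results of this paper}
From now on $p$ and $E/F$ are arbitrary. Write $\av_K$ for averaging over a compact group $K$. For $\la\in\Z^n$ let $\varpi^\la\in H$ be the diagonal element with $e_i\mapsto\varpi^{\la_i}e_i$, and put $t=\varpi^{(1,\dots,1)}$.

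Suppose that $a=a_\pi$ and that $v_\pi$ spans $\pi^{K_a}$. Put $v_{\pi,a}=v_\pi$ and, if $\nu=1$, $v_{\pi,a+1}=\av_{R_{a+1}}v_\pi$. Write a level $m\ge a$ as $m_0+2k$ with $m_0\in\{a,a+1\}$, and let $\varphi_\la$ be the Hecke operator of $R_{m_0}\varpi^\la R_{m_0}$. For $0\le d\le n$ set
\[
\cB_{\pi,m}(d)=\{\pi(t^{-k})(\varphi_\la\star v_{\pi,m_0})\mid k\ge\la_1\ge\dots\ge\la_n\ge0,\ \la_i=0\text{ for }i>n-d\}.
\]

\subsubsection{Generic representations}
\begin{thm}\label{T:generic}
Let $\pi$ be an irreducible generic representation of $G$, with non-zero Whittaker functional $\Lambda$.
\begin{itemize}
\item[(1)] The conductor $a_\pi$ is a level. We have $\pi^{K_m}=0$ for levels $m<a_\pi$, and for levels $m\ge a_\pi$,
\begin{equation}\label{E:dim}
\dim\pi^{K_m}=\binom{\lfloor\frac{m-a_\pi}{2}\rfloor+n}{n}.
\end{equation}
\item[(2)] If $v_\pi$ spans $\pi^{K_{a_\pi}}$, then $\Lambda(v_\pi)\ne0$. Let $1\le r\le n$, and let $\tau$ be an unramified representation of $\GL_r(E)$ of Langlands type. With the normalized spherical section $\xi_{\tau,s}$ (see \S\ref{SS:generic}), the Rankin--Selberg integral is
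\begin{equation}\label{E:RS}
\Psi_{n,r}(v_\pi\otimes\xi_{\tau,s})=\frac{L(s,\phi_\pi\otimes\phi_\tau)}{L(2s,\phi_\tau,\As)}\,\Lambda(v_\pi).
\end{equation}
\item[(3)] For every level $m\ge a_\pi$, the set $\cB_{\pi,m}(0)$ is a basis of $\pi^{K_m}$.
\end{itemize}
\end{thm}

\subsubsection{Arbitrary representations}
For a parameter $\phi$ write
\[
L(s+\tfrac12,\phi)=h_\phi(q_E^{-s})^{-1},\qquad h_\phi(X)=\prod_j(1-\beta_jX),
\]
and let $\mu(\beta)$ be the number of $j$ with $\beta_j=\beta$. Define
\begin{align*}
\rho(\phi)&=\#\{i<j\mid\beta_i\beta_j=1\}+(2-\nu)\mu(-1),\\
d(\phi)&=\sum_{\{\beta,\beta^{-1}\},\ \beta\ne\pm1}\min(\mu(\beta),\mu(\beta^{-1}))+\Big\lfloor\frac{\mu(1)}2\Big\rfloor+\Big\lfloor\frac{\mu(-1)+2-\nu}2\Big\rfloor .
\end{align*}

\begin{thm}\label{T:all}
Let $\pi$ be any irreducible representation of $G$, let $\phi=\phi_\pi$, and let $\pi_0$ be the tempered representation of a smaller unitary group in the Langlands data of $\pi$.
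\begin{itemize}
\item[(1)] We have $\pi^{K_m}\ne0$ for some level $m$ if and only if $\pi_0$ is generic and the order of the pole of $L(s,\phi,{\rm Ad})$ at $s=1$ equals $\rho(\phi)$.
\item[(2)] Assume this, and put $d=d(\phi)$. Then $d\le n$ and $a_\pi$ is a level. We have $\pi^{K_m}=0$ if $m<a_\pi$, and also if $m-a_\pi$ is odd and $\mu(-1)>0$. At every other level $\cB_{\pi,m}(d)$ is a basis of $\pi^{K_m}$, and
\[
\dim\pi^{K_m}=\binom{\lfloor\frac{m-a_\pi}{2}\rfloor+n-d}{n-d}.
\]
\end{itemize}
\end{thm}

We add some comments.
\begin{itemize}
\item[(1)] Whenever an irreducible representation has fixed vectors, its lowest level is its conductor, the newform is unique up to scalars, and the newform generates all oldforms. The trivial representation has $a_\pi=0$ and $d=n$.
\item[(2)] Theorem \ref{T:generic} proves the conjecture on bases in \cite[\S5.2]{Ch22}. The proof also gives $\av_{K_{a_\pi+1}}v_\pi\neq0$ for generic $\pi$ when $\nu=1$, which was asked there.
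\item[(3)] We do not use Theorem \ref{T:known}. We do use the local Langlands correspondence and the comparison of $\gamma$-factors in \cite{CW}.
\item[(4)] For ${\rm SO}_{2n+1}$, the existence of newforms (Gross's conjecture) and the non-vanishing in the non-tempered case are listed as open in \cite{Ch26}. That group is not treated here.
\end{itemize}

\subsection{Organization of the paper}
We study $\pi^{R_m}$ as a module over the spherical Hecke algebra of $H$, through the generating series of Whittaker values. This point of view comes from \cite{JPSS,Ree,Ch22}. In \S\ref{S:groups} and \S\ref{S:Hecke} we show that the level of a vector can be read off from its series, a higher rank form of the $\eta$-principle of \cite{RS}. We also exclude torsion by an $L^2$ argument in the spirit of Jacquet--Shalika \cite{JS}. Tempered representations are treated in \S\ref{S:temp}. In \S\ref{S:standard} we deform to standard modules and prove Theorem \ref{T:generic}. In \S\ref{S:all} we compute the projection onto the newform and prove Theorem \ref{T:all}.

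\subsection{Notation and conventions}
Let $q_E,q_F$ be the orders of the residue fields and $E^1$ the group of elements of norm one, which is the centre of $G$. Let $B\subset G$ and $B_H\subset H$ be the upper triangular Borel subgroups. Whittaker functionals are taken for the character $\psi(u_{12}+\dots+u_{n,n+1})$, where $\psi$ is a character of $E$ of conductor $\fo$. All generic characters of $G$ are conjugate. A representation of finite length is of \emph{Whittaker type} if its space of Whittaker functionals is a line. We then fix a generator $\Lambda$ and put $W_v(g)=\Lambda(\pi(g)v)$.

Consider normalized induced representations
\begin{equation}\label{E:ind}
I_s=\tau_1|\det|_E^{s_1}\times\dots\times\tau_k|\det|_E^{s_k}\rtimes\pi_0,
\end{equation}
where the $\tau_i$ are unitary discrete series of groups $\GL_{r_i}(E)$ and $\pi_0$ is irreducible and tempered. Call $I_s$ \emph{dominant} if ${\rm Re}\,s_1\ge\dots\ge{\rm Re}\,s_k\ge0$. Standard modules are dominant, and an irreducible generic representation equals its standard module \cite{CSh,HM}. By Rodier's theorem $I_s$ is of Whittaker type if $\pi_0$ is generic, and it is non-generic otherwise. The parameter of $I_s$ is the sum of $\phi_{\pi_0}$, the parameters of the $\tau_i|\det|_E^{s_i}$, and their conjugate duals. Its conductor does not depend on $s$.

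We view parameters as pairs $\phi=(\phi^{ss},N)$, where $\phi^{ss}$ is a semisimple representation of the Weil group of $E$ and $N$ is the monodromy. We use the following facts \cite{Mok,GGP,Moe}.
\begin{itemize}
\item[(L1)] Each tempered $L$-packet has exactly one generic member. The parameter of $I_s$ is that of its summands if ${\rm Re}\,s=0$, and that of its Langlands quotient if $I_s$ is standard.
\item[(L2)] The central character satisfies $\omega_\pi(z/\bar z)=\det\phi_\pi(z)$ for $z\in E^\times$.
\item[(L3)] If $\pi$ has cuspidal support $(\rho_1,\dots,\rho_l;\sigma_0)$, then $\phi_\pi^{ss}$ is the sum of $\phi_{\sigma_0}^{ss}$, the $\phi_{\rho_i}$ and their conjugate duals. If $\sigma_0$ is generic, then $\phi_{\sigma_0}$ has $N=0$ and is multiplicity free.
\end{itemize}
In particular, when $\pi_0$ is generic, $\phi^{ss}$ and the cuspidal support of \eqref{E:ind} determine each other.

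\section{Unitary groups and their open compact subgroups}\label{S:groups}

\subsection{Lattices}
Let $\XX$, $\YY$ be the $\fo$-lattices spanned by the $e_i$ and by the $f_i$. Fix a level $m$ and often omit it from the notation. Put
\[
\LL=\XX\oplus\fc\YY,\qquad \LL^-=\LL\oplus\fc v_0,\qquad \LL^+=\LL\oplus\fo v_0 .
\]
Then $K=\{g\in G\mid(g-1)\LL^+\subset\LL^-\}$; for $\nu=1$ compare \cite{Dang}. Its centre contains $C=E^1\cap(1+\fc)$. The different is generated by an element of trace zero, and $\Tr(\fd^{-1})=\fo_F$. Hence, as ideals of $F$,
\begin{equation}\label{E:trace}
\Nr(\fc)=\fp_F^{m/\nu}\,\Tr(\fc),\qquad\text{and}\qquad\pair{w,w}\in\Tr(\fc)\quad(w\in\LL).
\end{equation}

The group $R$ is the stabilizer of $\LL$ in $H$, and this defines $R_m$ for all $m\in\nu\Z$. After scaling the form, $\LL$ is the extension to $\fo$ of a self-dual symplectic $\fo_F$-lattice, so $R$ is a special maximal compact subgroup of $H$. It contains $\GL_n(\fo)$ and the element
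\[
w_m\colon e_i\mapsto cf_i,\quad f_i\mapsto\bar c^{-1}e_i,
\]
where $c$ generates $\fc$. Let $J=J_m$ be the stabilizer in $R$ of $\XX+\varpi\LL$. It is a parahoric subgroup of Siegel type. If $\nu=1$ then $J_m=R_m\cap R_{m+1}$.

Let $Z$ be the unipotent radical of the Siegel parabolic subgroup of $H$. Fix $\theta\in\fd^{-1}$ with $\theta+\bar\theta=1$. For $x\in E\XX$ define ${\bf n}(x)\in G$ by
\[
{\bf n}(x)v_0=v_0+x,\qquad {\bf n}(x)w=w-\pair{w,x}(v_0+\theta x)\quad(w\perp v_0).
\]
The intersection of $K$ with the Siegel unipotent radical of $G$ is $N_0={\bf n}(\XX)(Z\cap R)$. For $j\ge0$ put
\[
K^{(j)}=t^jK_{m+2j}t^{-j}=\{g\in G\mid(g-1)(\varpi^j\LL+\fo v_0)\subset\varpi^j\LL+\varpi^{2j}\fc v_0\}.
\]
These groups decrease and their intersection is $R$. So $\pi^R=\bigcup_j\pi^{K^{(j)}}$ for every smooth representation $\pi$.

\begin{lm}\label{L:move}
Let $w\in\LL\smallsetminus\varpi\LL$, $b\in\fo$ and $b'\in b+\fc$. If $\pair{w,w}+b\bar b=b'\bar b'$, then some element of the group generated by $R$ and $N_0$ carries $w+bv_0$ to $e_1+b'v_0$.
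\end{lm}
\begin{proof}
Using $w_m$ and $\GL_n(\fo)$, arrange that $w\in\XX+cf_1$. For $\xi\in\fo$, the element ${\bf n}(\xi e_1)$ preserves this condition and replaces $b$ by $b-c\bar\xi$. So we may assume $b=b'$. Then $w=\sum x_ie_i+cf_1$ is isotropic. Therefore
\[
f_1\mapsto f_1-c^{-1}\textstyle\sum x_ie_i,\qquad f_i\mapsto f_i+\bar c^{-1}\bar x_ie_1\quad(i>1)
\]
defines an element of $Z\cap R$. It sends $w$ to $cf_1$, which $R$ carries to $e_1$.
\end{proof}

\begin{lm}\label{L:gen}
\begin{itemize}
\item[(1)] The group $K$ is generated by $R$ and $N_0$.
\item[(2)] If $m<2$, then $G=BK$.
\item[(3)] If $\pi$ is irreducible and $m\ge a_\pi$, then $\omega_\pi$ is trivial on $C$.
\end{itemize}
\end{lm}
\begin{proof}
(1) Let $g\in K$ and $gv_0=w+bv_0$. If $w\in\varpi\LL$, then $b$ is a unit, and replacing $g$ by ${\bf n}(e_1)g$ makes $w$ primitive. By Lemma \ref{L:move} with $b'=1$, followed by ${\bf n}(-e_1)$, we may assume $gv_0=v_0$. Then $g\in R$.

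(2) Let $w+bv_0$ be a primitive isotropic vector of $\LL^-$. If $w\in\varpi\LL$, then $b$ generates $\fc$ and $b\bar b\in\fp_F^{2/\nu}\Tr(\fc)$, so $m\ge2$ by \eqref{E:trace}. Hence $w$ is primitive, and Lemma \ref{L:move} with $b'=0$ shows that $K$ is transitive on isotropic lines. Now use induction on $n$.

(3) Let $u\in C$. If $m>0$, then $u=z/\bar z$ with $z=1+\theta(u-1)\in1+\fp^m$. If $m=0$, then $u=z/\bar z$ with $z$ a unit, because $z-\bar z$ generates $\fd$ when $\nu=2$ and $z$ is a uniformizer. The conductor of $\det\phi_\pi$ is at most $a_\pi$, so (L2) applies.
\end{proof}

\subsection{Lowering the level}
\begin{prop}\label{P:lower}
Let $\pi$ be an admissible representation on which $C$ acts trivially, and let $v\in\pi^{K^{(1)}}$. Then $\av_{N_0}v$ is fixed by $J$. The operator $A=\av_R\av_{N_0}$ preserves $\pi^{K^{(1)}}$, and $A^kv\to\av_Kv$ as $k\to\infty$.
\end{prop}
\begin{proof}
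Let $\Gamma=\{g\in K\mid(g-1)\LL^+\subset\varpi\LL^-\}$, an open normal subgroup of $K$. We claim that
\begin{equation}\label{E:stab}
K^{(1)}C=\Gamma RC=\{g\in K\mid gv_0\in Ev_0+\varpi\LL\}.
\end{equation}
By Lemma \ref{L:gen}(1) at level $m+2$, the group $K^{(1)}$ is generated by $R$ and ${\bf n}(\varpi\XX)\subset\Gamma$. So the first set lies in the second. The second clearly lies in the third.

Let $g\in K$ with $gv_0=bv_0+w$ and $w\in\varpi\LL$. Then $b\bar b\in1+\Tr(\varpi^2\fc)$. By \eqref{E:trace} at level $m+2$ and Hensel's lemma, the norm maps $1+\varpi^2\fc$ onto $1+\Tr(\varpi^2\fc)$. After multiplying $g$ by an element of $C$, we may thus assume $b\in1+\varpi^2\fc$. For $y\in\LL$ write $gy=y'+\gamma v_0$ with $y'\in\LL$. From $0=\pair{gy,gv_0}=\pair{y',w}+\gamma\bar b$ we get $\gamma\in\varpi\fc$. Hence $g\in K^{(1)}$, and \eqref{E:stab} follows.

Let $j\in J$ and $u\in N_0$, with $uv_0=v_0+x$. Write $jx=x'+y$ with $x'\in\XX$ and $y\in\varpi\LL$. Then
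\[
{\bf n}(x')^{-1}ju\,v_0=v_0+{\bf n}(x')^{-1}y\in v_0+\varpi\LL^- .
\]
By \eqref{E:stab}, $ju\in N_0K^{(1)}C$. So $J$ permutes the finite set $N_0K^{(1)}C/K^{(1)}C$, and $\av_{N_0}v$ is fixed by $J$.

The space $\pi^\Gamma$ is a finite-dimensional unitary representation of $K$. It contains $v$ and $Av$, so $Av\in\pi^{\Gamma R}=\pi^{K^{(1)}}$. On this space $A$ is a product of two orthogonal projections, so its powers tend to the projection onto the intersection of their images. That intersection is $\pi^K$ by Lemma \ref{L:gen}(1).
\end{proof}

\section{Hecke modules and Whittaker functions}\label{S:Hecke}

\subsection{Hecke algebras}
Put $\bX=X_1\cdots X_n$, $y_i=X_i+X_i^{-1}$ and
\[
\cA=\C[X_1^{\pm1},\dots,X_n^{\pm1}]^{\mathfrak S_n}\supset\cH=\C[y_1,\dots,y_n]^{\mathfrak S_n}.
\]
For $\ep\in\{\pm1\}^n$ let $f^\ep=f(X_1^{\ep_1},\dots,X_n^{\ep_n})$, and put $\Sym f=\sum_\ep f^\ep$. Set
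\[
\Delta=\prod_{i<j}(1-X_iX_j)\prod_i(1-X_i^\nu),\qquad
P_{\As}=\prod_{i<j}(1-q_E^{-1}X_iX_j)\prod_i(1-q_F^{-1}X_i^\nu).
\]
The following facts hold for every smooth representation $V$ of $H$.
\begin{itemize}
\item[(H1)] The projection $V^J\to(V_Z)^{\GL_n(\fo)}$ to the Jacquet module is bijective \cite{Cas80,BK}. So $V^J$ is a module over the spherical Hecke algebra $\cA$ of $\GL_n(E)$. The subalgebra $\cH$ acts through the Bernstein centre. It commutes with $\av_R$, and acts on $V^R$ as the spherical Hecke algebra of $(H,R)$.
\item[(H2)] (Macdonald's formula \cite{Mac,Cas80}.) There is a constant $\kappa\neq0$ such that $\av_R(fv)=\kappa\,\Sym(fP_{\As}/\Delta)\,v$ for $f\in\cA$ and $v\in V^R$.
\end{itemize}
Here the Satake isomorphism is normalized so that the map $\Psi$ below is $\cA$-linear, which is possible by Shintani's formula. For example, $\bX^{-1}$ acts on $V_Z$ as $\delta_{B_H}^{-1/2}(t)\,t$. The word torsion always refers to $\cH$.

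\subsection{The generating series}
Let $\pi$ be of Whittaker type and $u\in\pi^{\GL_n(\fo)}$. With $s_\la$ the Schur Laurent polynomial, put
\[
\Psi(u)=\sum_{\la_1\ge\dots\ge\la_n}W_u(\varpi^\la)\,\delta_{B_H}^{-1/2}(\varpi^\la)\,s_\la(X_1,\dots,X_n).
\]
If $u$ is fixed by ${\bf n}(\varpi^j\XX)$, only terms with $\la_n\ge-j$ occur. So $\Psi(u)$ lies in the domain $\C[[X_1,\dots,X_n]][\bX^{-1}]$. It depends only on the image of $u$ in $\pi_Z$. Averaging $u$ over ${\bf n}(\varpi^j\XX)$ deletes exactly the terms with $\la_n<-j$. Also $\Psi(\pi(t^{-1})u)$ is a non-zero constant times $\bX\Psi(u)$.

\begin{lm}\label{L:module}
Let $\pi$ have finite length, and put $M=\pi^J$. If $\pi$ is non-generic, then $M$ is torsion. If $\pi$ is of Whittaker type, the following hold.
\begin{itemize}
\item[(1)] There is a submodule $M_0$ that $\Psi$ maps isomorphically onto $\cA$, and a non-zero $f\in\C[X]$ such that $\prod_if(X_i)$ kills $M/M_0$. In particular $\Psi(M)$ consists of rational functions, and the kernel of $\Psi$ on $M$ is the torsion submodule.
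\item[(2)] There is $v\in\pi^R$ with $\Psi(v)\neq0$. For any such $v$ and any $u\in M$,
\begin{equation}\label{E:Mac}
\Psi(\av_Ru)=\kappa\,\Psi(v)\,\Sym\Big(\frac{P_{\As}\Psi(u)}{\Delta\,\Psi(v)}\Big).
\end{equation}
\end{itemize}
\end{lm}
\begin{proof}
The space $\pi_Z$ is a representation of the mirabolic group $P_{n+1}=\GL_n(E)\ltimes E^n$, and has the Bernstein--Zelevinsky filtration (\cite{BZ}; see \cite{GPSR} and \cite[Appendix]{Ch22}). The bottom piece is the Gelfand--Graev representation, with multiplicity the dimension of the space of Whittaker functionals. Its $\GL_n(\fo)$-fixed vectors give $M_0$.

Restricted to $\GL_n(E)$, each other piece is parabolically induced from $V_j\otimes V'$, where $j\ge1$ and $V'$ is the Gelfand--Graev representation of $\GL_{n-j}(E)$. The representation $V_j$ of $\GL_j(E)$ is a twisted Jacquet module of $\pi$, and has finite length. The spherical vectors of such a piece form a finitely generated $\cA$-module. It is killed by $\prod_i f(X_i)$ if $f$ vanishes to high order at the Satake parameters occurring in $V_j$. By (H1) this proves the first claim and (1), and shows that $M$ is finitely generated over $\cH$.

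Since $M$ is not torsion, $M/\mathfrak mM\ne0$ for each maximal ideal $\mathfrak m$ of $\cH$. For a Zariski dense set of $\mathfrak m$ the corresponding principal series of $H$ is irreducible, and then $\pi^R/\mathfrak m\pi^R\ne0$ as well. So $\pi^R$ is not torsion. Finally, choose $0\neq g\in\cH$ with $g'=g\Psi(u)/\Psi(v)\in\cA$. Then $gu-g'v$ is torsion. Applying $\av_R$ and (H2) gives \eqref{E:Mac}.
\end{proof}

\begin{prop}\label{P:eta}
Let $\pi$ be of Whittaker type, with $C_m$ acting trivially.
\begin{itemize}
\item[(1)] For $j\ge0$ there is an operator $A_j$ on $\pi^{K^{(j+1)}}$ whose powers tend to $\av_{K^{(j)}}$, with the following property. For each $v$ in this space, $v-A_jv=\av_Ru$ for some $u\in\pi^J$ such that $\Psi(u)$ is the sum of the terms of $\Psi(v)$ with $\la_n=-j-1$.
\item[(2)] If $v\in\pi^{R_m}$ and $\Psi(v)$ is a power series, then $\Psi(\av_{K_m}v)=\Psi(v)$.
\end{itemize}
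\end{prop}
\begin{proof}
Apply Proposition \ref{P:lower} at level $m+2j$ and conjugate by $t^j$. This gives (1), with $u=v-\av_{t^jN_0t^{-j}}v$, where $N_0$ is taken at level $m+2j$.

In (2), $v$ is fixed by some $K^{(j+1)}$. The vector $u$ has $\Psi(u)=0$, so it is torsion, and so is $\av_Ru$. Thus $\Psi(A_jv)=\Psi(v)$. Iterating and passing to the limit gives $\Psi(\av_{K^{(j)}}v)=\Psi(v)$. Now descend on $j$.
\end{proof}

\subsection{Absence of torsion}
\begin{lm}\label{L:tors1}
Let $\pi$ be unitary, tempered and of finite length, with Hilbert completion $\hat\pi$. Then $\hat\pi^R$ is torsion-free. In particular $\pi^R=0$ if $\pi$ is non-generic.
\end{lm}
\begin{proof}
Let $v\in\pi^R$. For $\la_1\ge\dots\ge\la_n\ge0$, the matrix coefficient of $v$ at $\varpi^\la$ is bounded by $\delta_B^{1/2}(\varpi^\la)$ times a polynomial in $\la$ \cite{Wal}. The volume of $R\varpi^\la R$ is $O(\delta_{B_H}^{-1}(\varpi^\la))$, and
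\begin{equation}\label{E:delta}
\delta_B(\varpi^\la)=q_E^{-(\la_1+\dots+\la_n)}\delta_{B_H}(\varpi^\la).
\end{equation}
So the matrix coefficient is square integrable on $H$. By the spherical Plancherel theorem \cite{Mac}, the spectral measure of $v$ for $\cH$ is absolutely continuous on the torus $|X_i|=1$. A non-zero $g\in\cH$ vanishes only on a null set, so it acts injectively on the closure of $\cH v$. Hence any vector of $\hat\pi^R$ killed by $g$ is orthogonal to $v$. Since $\pi^R$ is dense in $\hat\pi^R$, that vector is zero. The last claim follows from Lemma \ref{L:module}.
\end{proof}

\begin{lm}\label{L:tors2}
Let $\tau$ be a unitary discrete series of $\GL_r(E)$, and let $\pi'$ be a unitary tempered representation of $\U_{2(n-r)+1}(F)$ of finite length. For $s\ge0$ put $I_s=\tau|\det|_E^s\rtimes\pi'$. Then $I_s^R$ is torsion-free.
\end{lm}
\begin{proof}
The vector $u=v_0+e_r-\theta f_r$ is isotropic. We induce from the stabilizer $P$ of the span of $e_1,\dots,e_{r-1},u$. By Witt's theorem $PH$ is open and dense in $G$, with complement of measure zero, and the image of $P\cap H$ in $\GL_r(E)$ is the mirabolic group $P_r$. Let $S\subset P\cap H$ be the inverse image of the upper unipotent group $U_r$. It is unimodular, and acts unitarily on $\psi\otimes\pi'$. Let $\Lambda_\tau$ be a Whittaker functional of $\tau$. For $f\in I_s$ put
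\[
F_f(g)=(\Lambda_\tau\otimes1)f(g)\qquad(g\in H).
\]
Then $f\mapsto F_f$ is an $H$-map to ${\rm Ind}_S^H(\psi\otimes\pi')$. It is injective, since Whittaker functions of $\tau$ are determined by their restrictions to $P_r$.

The Kirillov model identifies the completion of $\tau$ with $L^2(U_r\backslash P_r,\psi)$ \cite{Ber}. By induction in stages, for $s=0$ our map identifies $\hat I_0$, as a representation of $H$, with $\cL=L^2(S\backslash H,\psi\otimes\pi')$. So $\cL^R$ is torsion-free by Lemma \ref{L:tors1}. Every vector of $I_s^R$ is a translate by a power of $t$ of a vector fixed by some $K_m$. It therefore suffices to show that $F_f\in\cL$ for $f\in I_s^{K_m}$.

Put $\eta(g)=\|g^{-1}(e_1\wedge\dots\wedge e_{r-1}\wedge u)\|^{-1}$, for the norm defined by the lattice $\LL^+$. Then $f=\eta^sf_0$ with $f_0\in I_0^{K_m}$, so $F_f=\eta^sF_{f_0}$. We show that $\eta\le1$ on the support of $F_f$, which finishes the proof.

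Use the Iwasawa decomposition of $H$ for the stabilizer of the span of $e_1,\dots,e_{r-1}$, whose unipotent radical lies in $S$. It reduces us to $g=ag'$, where $a\in\GL_{r-1}(E)$ and $g'\in H$ fixes $e_i,f_i$ for $i<r$. The $v_0$-coordinate of $g'^{-1}u$ is $1$, so $\eta(g)=|\det a|_E\,\eta(g')\le|\det a|_E$. The element $g'$ commutes with $\GL_{r-1}(\fo)$ and with ${\bf n}(x)$ for $x\in\sum_{i<r}\fo e_i$. These elements lie in $P\cap K_m$, act trivially on $\pi'$, and generate $P_r(\fo)$ in $\GL_r(E)$. Hence $f(g')$ is fixed by $P_r(\fo)$. A Whittaker function that is right invariant under $P_r(\fo)$ vanishes at ${\rm diag}(a,1)$ unless $|\det a|_E\le1$.
\end{proof}

\section{Tempered representations}\label{S:temp}

\subsection{Symmetrization}
Put $y=X+X^{-1}$. Define a $\C[y]$-linear map $\fs\colon\C[X^{\pm1}]\to\C[y]$ by
\[
\fs(f)=\frac{X^{1-n}f(X)}{1-X^\nu}+\frac{X^{n-1}f(X^{-1})}{1-X^{-\nu}} .
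\]
There is no pole at $X=\pm1$, because an invariant function has even order there. Let $D_X$ and $D_y$ be the Vandermonde determinants in the $X_i$ and the $y_i$. Since $D_X\Delta=\pm D_y\prod_iX_i^{n-1}(1-X_i^\nu)$, we have
\begin{equation}\label{E:sym}
D_y\,\Sym(f/\Delta)=\pm\,\fs^{\otimes n}(D_Xf)\qquad(f\in\cA).
\end{equation}

Let $h=h_\phi$, and let $Q=Q_\phi$ be the monic generator of the ideal $\fs(h\,\C[X^{\pm1}])$ of $\C[y]$. Its order of vanishing at $y=\beta+\beta^{-1}$ is
\begin{equation}\label{E:Q}
\min(\mu(\beta),\mu(\beta^{-1}))\ \ (\beta\ne\pm1),\qquad\lfloor\mu(\beta)/2\rfloor\ \ (\beta^\nu=1),\qquad\lceil\mu(-1)/2\rceil\ \ (\beta=-1,\ \nu=1).
\end{equation}
Indeed, in the first case the expansions of $f$ at $\beta$ and $\beta^{-1}$ can be prescribed independently. In the other two cases $\fs(hf)$ is twice the even part of an arbitrary function of order at least $\mu(\beta)-1$, respectively $\mu(-1)$. Thus $\deg Q=d(\phi)$. If $\phi$ is tempered, then all $|\beta_j|<1$ and $Q=1$.

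Put $\bh=\prod_ih(X_i)$ and $\sigma=\prod_i(X_i^{1/2}+X_i^{-1/2})$. Let $\cH_{\le k}$ consist of the elements of $\cH$ of degree at most $k$ in each $y_i$. It has dimension $\binom{k+n}n$ for $k\ge0$, and is zero for $k<0$. Write $\cH(2k)=\cH_{\le k}$ and $\cH(2k+1)=\sigma\cH_{\le k}$.

Given $\pi$ of Whittaker type and an integer $a$, put
\[
\Xi_m(v)=\bX^{-(m-a)/2}\,\bh\,\Psi(v)/P_{\As}\qquad(m\in\nu\Z,\ v\in\pi^{R_m}).
\]
Call $(\pi,a,h)$ \emph{symmetric} if $\nu$ divides $a$ and every $\Xi_m(v)$ is a Laurent polynomial in the $X_i^{1/2}$ fixed by all $\ep$. Then $\Xi_m(v)$ lies in $\cH$ or in $\sigma\cH$, according to the parity of $m-a$. Moreover $\Psi(v)$ is a power series if and only if $\Xi_m(v)\in\cH(m-a)$.

\begin{lm}\label{L:symm}
Let $(\pi,a,h)$ be symmetric.
\begin{itemize}
\item[(1)] For $u\in\pi^{J_m}$ we have $\Xi_m(\av_{R_m}u)=\kappa\,\Sym(\bX^{-(m-a)/2}\bh\Psi(u)/\Delta)$.
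\item[(2)] The image of $\Xi_a$ contains $\prod_iQ(y_i)\cdot\cH$.
\item[(3)] Let $v\in\pi^{R_m}$. Up to non-zero constants, $\Xi_{m+2}(\pi(t^{-1})v)=\Xi_m(v)$ and, if $\nu=1$, $\Xi_{m\pm1}(\av_{R_{m\pm1}}v)=\sigma\,\Xi_m(v)$.
\item[(4)] If $1$ is in the image of $\Xi_a$, then $\Xi_m(\pi^{K_m})=\cH(m-a)$ for each level $m$ such that $C_m$ acts trivially.
\end{itemize}
\end{lm}
\begin{proof}
Part (1) restates \eqref{E:Mac}. For (2), let $u$ run over $M_0$. Then $D_X\Psi(u)$ runs over $\bigwedge^n\C[X^{\pm1}]$. By \eqref{E:sym}, $D_y\Xi_a(\av_Ru)$ runs over $\bigwedge^n(Q\C[y])=D_y\prod_iQ(y_i)\cdot\cH$.

The first claim of (3) is clear. Let $\nu=1$. As $J_{m-1}\subset R_m$, part (1) gives
\[
\Xi_{m-1}(\av_{R_{m-1}}v)=\kappa\,\Sym(\bX^{1/2}P_{\As}/\Delta)\,\Xi_m(v).
\]
The poles in this sum are simple and lie on fixed loci of reflections, so they cancel. Each summand is $O(|X_i|^{1/2})$ as $X_i\to\infty$. Hence the sum is a multiple of $\sigma$, and letting all $X_i\to0$ shows that it equals $q_F^{-n^2}\sigma$. Next take $\varpi\in F$, so that $t^{-1}=w_{m+1}w_m$. Then $\av_{R_{m+1}}v=\av_{R_{m+1}}\pi(t^{-1})v$, and the case just proved applies.

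In (4), part (3) shows that every $\Xi_m$ is onto $\cH$ or $\sigma\cH$. Now apply Proposition \ref{P:eta}(2).
\end{proof}

\subsection{The functional equation}\label{SS:FE}
Let $\pi$ be irreducible, tempered and generic, let $h=h_{\phi_\pi}$, and put $\Theta(v)=\bh\Psi(v)/P_{\As}$. Let $\tau$ be an unramified tempered representation of $\GL_n(E)$ with Satake parameters $\alpha_i$, and put $X_i=\alpha_iq_E^{1/2-s}$. By Shintani's formula, the Rankin--Selberg integral \cite{BAS} of $v\in\pi^{R_m}$ against the normalized $R_m$-fixed section induced from $\tau|\det|_E^{s-1/2}$ is $\Psi(v)$. Moreover $\bh^{-1}=L(s,\phi_\pi\otimes\phi_\tau)$ and $P_{\As}^{-1}=L(2s,\phi_\tau,\As)$.

We use the following theorem of Cheng--Wang \cite[Theorems 1.1, 1.2]{CW}, valid for all $p$ and all $E/F$. Applying the Shahidi-normalized intertwining operator to the section multiplies the integral by $\gamma(s,\phi_\pi\otimes\phi_\tau,\psi)$, up to a non-zero constant and a factor $\omega_\tau(x)|x|_E^{n(s-1/2)}$. Here $x\in E^\times$ depends on the normalizations but not on $\pi$.

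By the Gindikin--Karpelevich formula and the product formula for the local coefficient, the normalized operator multiplies the spherical section by
\[
L(2-2s,\phi_\tau^\vee,\As)/L(2s,\phi_\tau,\As)
\]
times a monomial in $\bX$. Conjugating $R_0$ to $R_m$ by a similitude shows that the degree of this monomial is $m$ plus a constant. Also $L(s,\phi_\pi^\vee)=L(s,\phi_\pi)$ by conjugate self-duality. As in \cite[\S7.2]{Ch22}, we obtain an identity of rational functions
\begin{equation}\label{E:FE}
\Theta(v)(X_1^{-1},\dots,X_n^{-1})={\rm const}\cdot\bX^{a_\pi+b-m}\,\Theta(v)\qquad(v\in\pi^{R_m}),
\end{equation}
where the integer $b$ is independent of $\pi$ and $m$. We shall see that $b=0$, so there is no need to follow the normalizations more closely.

\begin{prop}\label{P:temp}
Let $\pi$ be irreducible, tempered and generic. Then $(\pi,a_\pi,h_{\phi_\pi})$ is symmetric, and $\Xi_m\colon\pi^{K_m}\to\cH(m-a_\pi)$ is bijective for every level $m$.
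\end{prop}
\begin{proof}
Define $\Xi_m$ using $a=a_\pi+b$. Fix $m\in\nu\Z$ and put $k=m-a$.

\emph{Step 1: $\Theta(v)\in\cA$.} For tempered $\pi$, $W_v(\varpi^\la)$ is bounded by $\delta_B^{1/2}(\varpi^\la)$ times a polynomial in $\la$ \cite{CS,LM}. By \eqref{E:delta}, $\Theta(v)$ is holomorphic where all $0<|X_i|<q_E^{1/2}$. By \eqref{E:FE}, it is holomorphic where all $|X_i|>q_E^{-1/2}$. By Lemma \ref{L:module}(1), each polar divisor is of the form $X_i={\rm const}$ or $X_iX_j=q_E$. Each of these meets one of the two regions, so there are no poles.

\emph{Step 2: separation of variables.} Take $f$ as in Lemma \ref{L:module}(1), divisible by $(X^2-1)h(X)$. Let a subscript $f$ denote inversion of $\prod_if(X_i)f(X_i^{-1})$. Then $\Psi$ identifies $M_f$ with $\cA_f$. The direct summand $\pi^R_f$ is projective over the factorial ring $\cH_f$, and has rank one by \eqref{E:Mac}. So it is generated by one $v\in\pi^R$. By \eqref{E:Mac},
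\[
\Sym\Big(\frac{P_{\As}}{\Delta\Psi(v)}\,\cA_f\Big)\subset\cH_f .
\]
In codimension one, the extension $\cA/\cH$ is ramified exactly along $X_iX_j=1$ and $X_i^2=1$, with index two. So the different of $\cA_f/\cH_f$ is generated by $\Delta$. Hence $P_{\As}/\Psi(v)\in\cA_f$, and with Step 1 this shows that $\Theta(v)$ is a unit of $\cA_f$. Therefore $\Theta(v)=\prod_ig(X_i)$ for some $g\in\C(X)^\times$. By \eqref{E:FE}, $g(X^{-1})=\varsigma X^{-k}g(X)$ with $\varsigma=\pm1$. So inverting one variable multiplies every element of $\Xi_m(\pi^R)$ by $\varsigma$.

\emph{Step 3: the sign.} Let $|\ep|$ be the number of entries $-1$ in $\ep$. For $u\in M_0$, \eqref{E:Mac} now reads
\[
\Xi_m(\av_Ru)=\kappa\sum_\ep\varsigma^{|\ep|}\big(\bX^{-k/2}\bh\Psi(u)/\Delta\big)^\ep .
\]
Here $\Psi(u)\in\cA$ is arbitrary and $h(\pm1)\ne0$. For suitable $u$, the right side therefore has a pole along $X_n=1$ unless $\varsigma=1$. If $\nu=2$, it has a pole along $X_n=-1$ unless $\varsigma(-1)^k=1$. By Step 1 we get $\varsigma=1$ and $\nu\mid a$. Thus $(\pi,a,h)$ is symmetric.

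\emph{Step 4: conclusion.} The map $\Xi_m$ is injective by Lemmas \ref{L:module} and \ref{L:tors1}. Since $Q=1$, Lemma \ref{L:symm} gives $\pi^{K_m}\cong\cH(m-a)$ whenever $C_m$ acts trivially.

Apply this to the generic summand of a unitary principal series $\chi_1\times\dots\times\chi_n\rtimes1$ with unramified $\chi_i$. It has $a_\pi=0$ and trivial central character. By Lemmas \ref{L:gen}(2) and \ref{L:tors1}, its $K_m$-fixed space is a line for each level $m<2$. So $m-b\in\{0,1\}$ for these levels, and $\nu\mid b$. This forces $b=0$.

Return to general $\pi$. For $m\ge a_\pi$, the group $C_m$ acts trivially by Lemma \ref{L:gen}(3). For $m<a_\pi$, the space $\pi^{K_m}$ injects into $\cH(m-a_\pi)=0$.
\end{proof}

\section{Proof of Theorem \ref{T:generic}}\label{S:standard}

\subsection{Dominant induced representations}
\begin{thm}\label{T:std}
Let $I$ be a dominant representation \eqref{E:ind}, with parameter $\phi$ of conductor $a$. If $\pi_0$ is non-generic, then $I^{K_m}=0$ for all levels $m$. If $\pi_0$ is generic, then $(I,a,h_\phi)$ is symmetric, and $\Xi_m\colon I^{K_m}\to\cH(m-a)$ is bijective for all levels $m$. Consequently $\Xi_m$ maps $I^{R_m}$ bijectively onto $\cH$ or $\sigma\cH$.
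\end{thm}
\begin{proof}
Let $s$ vary in $\C^k$. Write $P$ for the parabolic subgroup. A vector of $I_s^{K_m}$ is given by its values at representatives $g$ of $P\backslash G/K_m$, subject to invariance under the compact groups $P\cap gK_mg^{-1}$. These conditions do not involve $s$. So $\dim I_s^{K_m}$ is constant, and $I_s^{K_m}$ has a basis that is holomorphic in $s$.

For ${\rm Re}\,s=0$, $I_s$ is a sum of tempered representations. Exactly one is generic if $\pi_0$ is generic, and none is otherwise. By Lemma \ref{L:tors1} and Proposition \ref{P:temp}, for all $s$ the dimension is $\dim\cH(m-a)$ in the first case and $0$ in the second.

Let $\pi_0$ be generic. The Jacquet integrals give Whittaker functionals $\Lambda_s$ that are holomorphic in $s$ and non-zero for every $s$ \cite{CS,Sh81}. For a holomorphic section of $I_s^{K_m}$, the coefficients of the series $\Xi_m$ are entire in $s$. The series lies in $\cH(m-a)$ for ${\rm Re}\,s=0$, hence for all $s$. So $(I_s,a,h_{\phi_s})$ is always symmetric.

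Let $v_s$ be a holomorphic generator of the line $I_s^{K_a}$. Then $\Xi_a(v_s)$ is a constant, equal to its constant term $c(s)=\Lambda_s(v_s)$. If $c(s)\ne0$, then Lemma \ref{L:symm}(4) and the equality of dimensions prove the theorem for $I_s$.

By Lemma \ref{L:symm}(2) and (4), $c(s)\ne0$ when $Q_{\phi_s}=1$. So $c$ can vanish only where $\beta_i\beta_j=1$ for some $i\neq j$, or where some $\beta_i=-1$. Each $\beta_j$ is a constant of modulus less than $1$, possibly multiplied by one $q_E^{\pm s_i}$. Hence the zero set of $c$ lies in a locally finite union of hyperplanes
\[
\pm s_i=z\quad\text{or}\quad\pm s_i\pm s_j=z\qquad({\rm Re}\,z>0).
\]
Being a divisor, it is a union of some of them.

Suppose that $c$ vanishes at a dominant point. Then it vanishes on a whole hyperplane through that point. By dominance, this hyperplane is $s_i=z$, or $s_i\pm s_j=z$ with $i<j$. Choose a point $s$ on it with ${\rm Re}\,s_l=0$ for all $l\ne i$, so that ${\rm Re}\,s_i>0$. Take the $s_l$ with $l<i$ in general position, so that each $\tau_l|\det|^{s_l}\times\tau_i|\det|^{s_i}$ is irreducible. Then $I_s\cong\tau_i|\det|^{s_i}\rtimes\pi'$ with $\pi'$ unitary and tempered. By Lemma \ref{L:tors2}, $I_s^{R_a}$ is torsion-free, so $\Psi(v_s)\ne0$. This contradicts $c(s)=0$.
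\end{proof}

\subsection{Proof of Theorem \ref{T:generic}}\label{SS:generic}
A generic $\pi$ is its own standard module. So Theorem \ref{T:std} gives (1), the inequality $\Lambda(v_\pi)\neq0$, and
\begin{equation}\label{E:Wh}
\Psi(v_\pi)=\Lambda(v_\pi)\,P_{\As}/\bh .
\end{equation}

We normalize the integrals as in \cite[\S\S6--7]{Ch22}. Let $H_r=\U_{2r}(F)$ act on the span of the $e_i,f_i$ with $i\le r$, and let $V_r$ be its upper unipotent subgroup. The section $\xi_{\tau,s}$ of the representation of $H_r$ induced from $\tau|\det|_E^{s-1/2}$ is fixed by $H_r\cap K_{a_\pi}$. Its composite $f_\xi$ with the Whittaker functional of $\tau$ has $f_\xi(1)=1$. The parameter $\phi_\tau$ is that of the unramified quotient of $\tau$, with Satake parameters $\alpha_i$. Then
\[
\Psi_{n,r}(v_\pi\otimes\xi_{\tau,s})=\int_{V_r\backslash H_r}\int_{{\rm Mat}_{n-r,r}(E)}W_{v_\pi}(\tilde xg)f_\xi(g)\,dx\,dg,\qquad\tilde x=\begin{pmatrix}1_r&\\x&1_{n-r}\end{pmatrix}\in\GL_n(E),
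\]
with measures giving volume $1$ to the standard compact subgroups.

The restriction of $W_{v_\pi}$ to $P_{n+1}$ is right invariant under $P_{n+1}(\fo)$. This implies that $W_{v_\pi}(g\tilde x)=0$ for $g\in\GL_r(E)$ unless $x$ is integral (cf.\ \cite[\S7.2]{Ch22}). By the Iwasawa decomposition and Shintani's formula, the integral is the value of $\Psi(v_\pi)$ at $X_i=\alpha_iq_E^{1/2-s}$ for $i\le r$ and $X_i=0$ for $i>r$. So \eqref{E:Wh} gives \eqref{E:RS}.

Let $m_\la(y)$ denote the monomial symmetric polynomials. The Satake transform of $\varphi_\la$ is a non-zero multiple of $m_\la(y)$ plus a combination of $m_{\la'}(y)$, where $\la'\neq\la$ and
\begin{equation}\label{E:tri}
\la'_1+\dots+\la'_i\le\la_1+\dots+\la_i\quad\text{for all }i.
\end{equation}
So the $\varphi_\la$ with $\la_1\le k$ form a basis of $\cH_{\le k}$. Now Lemma \ref{L:symm}(3) and Theorem \ref{T:std} give (3). They also show that $v_{\pi,a+1}$ is non-zero and fixed by $K_{a+1}$, so it equals $\av_{K_{a+1}}v_\pi$. \qed

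\section{Proof of Theorem \ref{T:all}}\label{S:all}

\subsection{The projection onto the newform}
Let $I$ be a standard module with $\pi_0$ generic, parameter $\phi$ and conductor $a$. Put $h=h_\phi$, $Q=Q_\phi$ and $d=d(\phi)$. Let $v_I\in I^{K_a}$ satisfy $\Xi_a(v_I)=1$. By Theorem \ref{T:std}, $I^{R_a}$ is free over $\cH$ on $v_I$. Put
\[
U=\fs\big(h\,X^{-1}\C[X^{-1}]\big)\subset Q\,\C[y].
\]

For $j\ge1$, the polynomial $\fs(X^{-j}h)$ has degree $n+j-1$ in $y$. To see this, expand at $X=0$. The first term in the definition of $\fs$ has a pole of order $n+j-1$. The second has a smaller pole, unless $j=\nu=1$ and $\deg h=2n+1$. In that case the leading coefficient is $1+\prod_i\beta_i$. It is non-zero, because $|\prod_i\beta_i|=q_E^{-n-1/2}$ by conjugate self-duality.

So $U$ is a complement to the polynomials of degree less than $n$. In particular $d\le n$. Choose a basis $\ell_1,\dots,\ell_n$ of the linear forms on $\C[y]$ that vanish on $U$, such that $\ell_1,\dots,\ell_d$ vanish on $Q\C[y]$. Scale it so that the form
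\[
\ell(f)=(\ell_1\otimes\dots\otimes\ell_n)(D_yf)\qquad(f\in\cH)
\]
satisfies $\ell(1)=1$.

\begin{lm}\label{L:proj}
We have $\av_{K_a}(fv_I)=\ell(f)v_I$ for all $f\in\cH$.
\end{lm}
\begin{proof}
Take $m=a$ in Proposition \ref{P:eta}(1), and let $v\in I^{K^{(j+1)}}$ and $u$ be as there. By the determinant formula for $s_\la$,
\[
D_X\bh\Psi(u)=\sum_{i=1}^n\pm X_i^{-j-1}h(X_i)\,g(X_1,\dots,\widehat{X_i},\dots,X_n),
\]
where $g$ is the coefficient of $X_n^{-j-1}$ in the Laurent polynomial $D_X\bh\Psi(v)$. By Lemma \ref{L:symm}(1) and \eqref{E:sym}, $D_y\Xi_a(v-A_jv)$ is a sum of tensors, each with a factor $\fs(X^{-j-1}h)\in U$. So $\ell\circ\Xi_a$ is invariant under $A_j$, and hence under $\av_{K^{(j)}}$. Descending on $j$, we find that it is invariant under $\av_{K_a}$. The lemma follows from $\ell(1)=1$.
\end{proof}

Let $b_1,\dots,b_d$ be the roots of $Q$, with multiplicity. Define
\[
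{\rm sp}\colon\cH\to\cH'=\C[y_{d+1},\dots,y_n]^{\mathfrak S_{n-d}},\qquad{\rm sp}(f)=f(b_1,\dots,b_d,y_{d+1},\dots,y_n).
\]
This map is surjective, and its kernel determines $Q$.

\begin{lm}\label{L:rad}
For $f\in\cH$, we have $\ell(f\cH)=0$ if and only if ${\rm sp}(f)=0$.
\end{lm}
\begin{proof}
A symmetric polynomial in $y_1,\dots,y_d$ acts on the line $\bigwedge^d(\C[y]/Q)$ by its value at $(b_1,\dots,b_d)$. This is clear for distinct roots and follows in general by continuity. Factoring $D_y$, we obtain
\[
\ell(f)={\rm const}\cdot(\ell'_{d+1}\otimes\dots\otimes\ell'_n)(D'\,{\rm sp}(f)).
\]
Here $\ell'_i(g)=\ell_i(Qg)$, and $D'$ is the Vandermonde determinant in $y_{d+1},\dots,y_n$. The constant is non-zero since $\ell(1)=1$. This proves the ``if'' part.

For the converse, we must show that no non-zero element of $\cH'$ kills the form $\omega=\ell'_{d+1}\wedge\dots\wedge\ell'_n$. Let $0\ne g\in\C[y]$. The algebra $\C[X^{\pm1}]/(g)$ is finite-dimensional and $X^{-1}$ is a unit in it, so $X^{-1}\C[X^{-1}]$ maps onto it. Multiplying by $h$ and applying $\fs$ gives $U+gQ\C[y]=Q\C[y]$. Thus no non-zero combination of the $\ell'_i$ is killed by $g$.

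It follows that the $\ell'_i$ remain linearly independent over $\C$ in $V=\C[y]^*\otimes_{\C[y]}\C(y)$. So $\omega$ has non-zero image in the tensor power $V^{\otimes(n-d)}$ over $\C$. This tensor power is a free module over the domain $\C(y)^{\otimes(n-d)}$, which contains $\cH'$.
\end{proof}

\subsection{Proof of Theorem \ref{T:all}(2)}\label{SS:two}
In this subsection we assume only that $\pi^{K_m}\ne0$ for some level $m$. Let $I$ be the standard module of $\pi$. Taking fixed vectors is exact, so $\pi_0$ is generic by Theorem \ref{T:std}. By the same theorem and Lemma \ref{L:symm}(3), every $I^{K_m}$ lies in the subrepresentation generated by $v_I$. So the image $v_\pi$ of $v_I$ is non-zero, the lowest level of $\pi$ is $a=a_\pi$, and $\pi^{K_a}=\C v_\pi$. Moreover, for $m=m_0+2k\geq a$,
\[
\pi^{K_m}=\pi(t^{-k})\,\cH_{\le k}\,v_{\pi,m_0},\qquad\pi^{R_{m_0}}=\cH\,v_{\pi,m_0}.
\]
The contragredient $\tilde\pi$ has fixed spaces of the same dimensions, so all this applies to it, with the same $a$.

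The spaces $\pi^{R_a}$ and $\tilde\pi^{R_a}$ are in non-degenerate duality, and $\pair{v_\pi,v_{\tilde\pi}}\ne0$. By Lemma \ref{L:proj},
\[
\pair{fv_\pi,gv_{\tilde\pi}}=\ell(fg)\pair{v_\pi,v_{\tilde\pi}}\qquad(f,g\in\cH).
\]
By Lemma \ref{L:rad}, the annihilator of $v_\pi$ in $\cH$ is the kernel of ${\rm sp}$.

If $\nu=1$, Lemma \ref{L:symm}(3) gives in the same way
\[
\pair{fv_{\pi,a+1},gv_{\tilde\pi,a+1}}=\pair{\av_{R_a}(fgv_{\pi,a+1}),v_{\tilde\pi}}={\rm const}\cdot\ell(fg\sigma^2),
\]
with a non-zero constant. Now $\sigma^2=\prod_i(y_i+2)$, so ${\rm sp}(\sigma^2)=0$ exactly when $Q(-2)=0$. By \eqref{E:Q}, this means $\mu(-1)>0$. In that case $v_{\pi,a+1}=0$. Otherwise, as $\cH'$ is a domain, the annihilator of $v_{\pi,a+1}$ is again the kernel of ${\rm sp}$.

In the non-vanishing cases we conclude that $\pi^{K_m}\cong{\rm sp}(\cH_{\le k})$. Next, ${\rm sp}(m_\la)$ equals $m_\la(y_{d+1},\dots,y_n)$ plus terms of smaller total degree, all of degree at most $\la_1$ in each variable. By \eqref{E:tri}, the ${\rm sp}(\varphi_\la)$ with $\la_1\le k$ and at most $n-d$ non-zero parts form a basis of $\cH'_{\le k}$. This gives the basis and the dimension. \qed

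\subsection{Proof of Theorem \ref{T:all}(1)}
By Theorem \ref{T:std} we may assume that $\pi_0$ is generic. For each parameter $\phi$, let $I(\phi)$ be the standard module with generic $\pi_0$, and let $\pi(\phi)$ be its Langlands quotient. Exactly one irreducible constituent $\pi^\natural(\phi)$ of $I(\phi)$ has a vector fixed by $K_a$, where $a$ is the conductor of $\phi$. By \S\ref{SS:two}, $\pi(\phi)$ has fixed vectors if and only if $\pi(\phi)=\pi^\natural(\phi)$. We now identify $\pi^\natural(\phi)$.

\subsubsection{Strata of parameters}
Fix $\phi^{ss}$. The possible $N$ form a vector space $\mathcal V$. The centralizer of $\phi^{ss}$ in the dual group has finitely many orbits on $\mathcal V$, and these are the parameters with the given $\phi^{ss}$. The codimension of the orbit of $\phi$ is the order of the pole of $L(s,\phi,{\rm Ad})$ at $s=1$. Indeed, the conormal space at $N$ is the part of $\ker({\rm ad}\,N)$ on which the Weil group of $F$ acts by $|\cdot|_F^{-1}$.

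Let $V_\beta$ be the $\beta$-eigenspace of $q_E^{-1/2}{\rm Frob}$ on the inertia invariants of $\phi^{ss}$. Then $N$ maps $V_\beta$ to $V_{\beta/q_E}$, which is dual to $V_{\beta^{-1}}$. So on the inertia invariants, $N$ amounts to one pairing $V_\beta\times V_{\beta^{-1}}\to\C$ for each set $\{\beta,\beta^{-1}\}$. Its kernel in $V_\beta$ has dimension $\mu(\beta)$.

For $\beta=\pm1$, the pairing is symmetric if the unramified character with $\varpi\mapsto\beta$ is conjugate-symplectic, which happens only for $\nu=1$ and $\beta=-1$. Otherwise it is alternating. Finally, the conductor of $\phi$ is that of $\phi^{ss}$ plus $\sum_\beta(\dim V_\beta-\mu(\beta))$.

Hence the $N$ with a given $L(s,\phi)$ form a product of a vector space and of varieties of matrices of fixed rank. We call this set a \emph{stratum}. It is irreducible, so it contains a unique orbit open in it. The matrix varieties have codimension $\mu(\beta)\mu(\beta^{-1})$, $\binom{\mu(\beta)}2$ or $\binom{\mu(\beta)+1}2$ in the rectangular, alternating and symmetric cases. So the stratum of $\phi$ has codimension $\rho(\phi)$. The condition on poles in Theorem \ref{T:all}(1) therefore says that the orbit of $\phi$ is open in its stratum.

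\begin{lm}\label{L:same}
We have $\pi^\natural(\phi)=\pi(\phi')$ for some $\phi'$ in the stratum of $\phi$.
\end{lm}
\begin{proof}
Since $\pi^\natural(\phi)$ has fixed vectors, it equals some $\pi(\phi')$. By (L3), $\phi'^{ss}=\phi^{ss}$. Both conductors equal the lowest level of $\pi^\natural(\phi)$. The identity of Lemma \ref{L:proj} passes to this subquotient, so $\phi$ and $\phi'$ give the same form $\ell$. By Lemma \ref{L:rad}, $Q_{\phi'}=Q_\phi$.

Now $\phi^{ss}$ determines $\mu(\beta)-\mu(\beta^{-1})$ for all $\beta$. It also determines the parity of $\mu(\beta)$ when $\beta^\nu=1$, because the pairing is then alternating. With \eqref{E:Q}, this determines every $\mu(\beta)$ except $\mu(-1)$ for $\nu=1$. That last number is determined by the conductor.
\end{proof}

\begin{lm}\label{L:depends}
The representation $\pi^\natural(\phi)$ depends only on the stratum of $\phi$.
\end{lm}
\begin{proof}
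Embed $I(\phi)$ in $\rho_1\times\dots\times\rho_l\rtimes\sigma_0$, with the $\rho_i$ and $\sigma_0$ supercuspidal and $\sigma_0$ generic. Suppose that the exponent of $\rho_i$ is smaller than that of $\rho_{i+1}$. Then there is a map $\rho_i\times\rho_{i+1}\to\rho_{i+1}\times\rho_i$ with non-generic kernel. Likewise, if $\rho_l$ has negative exponent, there is a map $\rho_l\rtimes\sigma_0\to\rho_l^*\rtimes\sigma_0$ with non-generic kernel, where $\rho_l^*$ is the conjugate dual. Indeed, in both cases the source is either irreducible, or of length two with a non-generic Langlands subrepresentation \cite{Sh90,CSh}.

Inducing and composing such maps, we get a map $I(\phi)\to I^*$ with non-generic kernel, where $I^*$ is dominant and induced from supercuspidal representations. By (L3), $I^*$ depends up to isomorphism only on $\phi^{ss}$. The Whittaker functional of $I^*$ pulls back to a non-zero one on $I(\phi)$.

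The image $u$ of $v_{I(\phi)}$ is therefore an $R_a$-fixed vector such that $\Psi(u)$ is a non-zero multiple of $P_{\As}/\prod_ih_\phi(X_i)$. By Theorem \ref{T:std} for $I^*$, the line $\C u$ depends only on the stratum. Finally, $\pi^\natural(\phi)$ is the only constituent with a $K_a$-fixed vector of the subrepresentation generated by $u$.
\end{proof}

\subsubsection{Conclusion}
Let $\mathbf{s}(\phi)\in\mathbb R^n$ be the Langlands exponent of $I(\phi)$. If $j_1,j_2,\dots$ are the sizes of the Jordan blocks of $N$, then
\[
24\,\|\mathbf{s}(\phi)\|^2={\rm const}-\sum_ij_i^3,
\]
where the constant depends only on $\phi^{ss}$. This follows by summing the squares of the exponents of $\phi^{ss}$, since a block of size $j$ centred at $x$ contributes $jx^2+(j^3-j)/12$. The sum $\sum_ij_i^3$ cannot increase under specialization of $N$. So the open orbit $\phi^\circ$ in the stratum of $\phi$ minimizes $\|\mathbf{s}\|$ on that stratum.

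By Lemmas \ref{L:same} and \ref{L:depends}, $\pi^\natural(\phi)=\pi(\phi')$ is a constituent of $I(\phi^\circ)$, and $\|\mathbf{s}(\phi')\|\ge\|\mathbf{s}(\phi^\circ)\|$. Every constituent of a standard module other than the Langlands quotient has an exponent of strictly smaller norm \cite[XI.2.13]{BW}. Hence $\pi^\natural(\phi)=\pi(\phi^\circ)$. So $\pi(\phi)$ has fixed vectors if and only if $\phi=\phi^\circ$, which is the assertion. \qed

\end{document}
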